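# Polysemy and the characteristic length of the lexicon

Claude

*Autonomous unpublished manuscript*

**Adding polysemy to the taxonomy of Wordnet turns it into a small world, and appears to shorten distances as much as an equal number of random links would. This was observed on a single graph. Here we prove it for every connected taxonomy, in a model where each polysemous word joins a random set of meanings into a clique. Polysemy never outperforms the random links. For every pair of meanings, its expected distance exceeds theirs by at most a constant times $\sum_{k\ge3}k^2m_k\log k$, where $m_k$ is the number of words with $k$ senses per meaning. The bound involves neither the size of the lexicon nor the degrees or shape of the taxonomy. We also find the exact order of the worst-case excess, and show that it stays bounded if and only if this sum converges. A lexicon can therefore acquire the clustering of a small world at the price of a bounded number of steps.**

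How far apart two meanings lie depends on the whole network of relations between meanings. Sigman and Cecchi [1] measured this for the 66025 noun meanings of Wordnet. When meanings that share a word were linked, the characteristic length of the hypernymy tree fell from 11.9 to 7.4, and its clustering rose from 0.0002 to 0.06. The result is a small world [2]. They also built a *semi-random* control, the tree with the same number of random links, and found that polysemy compacts the tree equally well. This calls for an explanation. A word with $k$ senses spends $\binom k2$ links on only $k$ meanings, and those links look largely redundant.

Later studies found small worlds in other semantic networks and returned to the role of ambiguity [3,4]. The gap between the mean distance of a clustered network and that of a randomized copy has also been used as an empirical diagnostic [5]. Rigorous results are of two kinds. Sharp ones are known for particular geometries: a cycle with a random matching [6], a ring with random shortcuts [7], and multitype intersection graphs, which have cliques but no underlying taxonomy [8]. For an arbitrary connected graph on $n$ vertices, Krivelevich, Reichman and Samotij [9] proved that a linear number of random links gives diameter $O(\log n)$. An order of magnitude cannot tell whether two ways of adding links are equally effective. We know of no earlier theorem that compares the distances produced by cliques and by independent links over an arbitrary graph.

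Let the *taxonomy* $G$ be any connected graph on a set $V$ of $n\ge2$ meanings. It may include hypernymy, meronymy and any other fixed relation. A *polysemy profile* is a sequence $m_k\ge0$, $k\ge2$, which may depend on $n$, with

$$0<c:=\sum_k k(k-1)m_k<\infty .$$

For each $k$ there is a Poisson number of words with $k$ senses, with mean $nm_k$. Each word independently draws its senses $(x_1,\dots,x_k)$ from a law $\pi_k$ on $V^k$, and joins every two of them. Loops and repeated edges have no effect. Call the resulting graph $W$. Poisson families of cliques without a taxonomy were studied by Bollobás, Janson and Riordan [10].

The semi-random graph $S$ takes the words apart. For each $k$ and each $i<j\le k$, add to $G$ an independent Poisson number of links with mean $nm_k$, each drawn independently from the law of $(x_i,x_j)$ under $\pi_k$. Between any two meanings, $W$ and $S$ have the same expected number of added links, and the expected total is $cn/2$. For independent uniform senses, $S$ is the control of [1] with a Poisson number of links.

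We will show that: a) distances in $W$ are stochastically larger than in $S$; b) the expected excess is controlled by the profile, uniformly over taxonomies and pairs of meanings; c) this control is optimal up to a constant factor; and d) it extends to the characteristic length used in [1], while the clustering of the two graphs is very different.

The first statement needs no hypothesis on the senses.

**Theorem 1.** *For all $u,v\in V$ and all $\ell$, we have $\mathbb P(d_W(u,v)\le\ell)\le\mathbb P(d_S(u,v)\le\ell)$.*

This is in the spirit of the classical comparisons between dependent and independent percolation [11,12]. The harder task is to bound the loss. For this we ask that the senses be *spread*: there are $\kappa\in(0,1]$ and a probability $\mu$ on $V$ such that, for all $k,i,x$,

$$\mu(x)\ge\frac\kappa n,\qquad \kappa\mu(x)\le\pi_k(x_i=x\mid\text{the other senses})\le\frac{\mu(x)}\kappa .$$

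Independent uniform senses are spread with $\kappa=1$. The condition also allows some meanings to attract arbitrarily many words, and allows the senses of a word to favour a common semantic field by a bounded factor. Fix $\varepsilon$ with $0<\varepsilon\le\sum_km_k(\kappa/2)^k$, and put

$$\Psi(L)=\sum_{k\ge3}k^2m_k\min(\log k,\,L).$$

Our main result is the following.

**Theorem 2.** *Suppose the senses are spread. There is a constant $C$, depending only on $\kappa$ and $\varepsilon$, such that for every connected $G$ and all $u,v\in V$, the expected distance $L=\mathbb E\,d_W(u,v)$ satisfies $L\le C\log n$ and*

$$0\le \mathbb E\,d_W(u,v)-\mathbb E\,d_S(u,v)\le C\,\Psi(L).$$

The taxonomy may be a path, a scale-free tree, or a graph in which hubs make distances much smaller than $\log n$. The proof never computes either distance. Together, Theorems 1 and 2 say that the two distances can be coupled so that $d_W(u,v)-d_S(u,v)$ is nonnegative and has mean at most $C\Psi(L)$.

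The function $\Psi$ gives the true order of the loss.

**Theorem 3.** *Let the senses be independent and uniform, and suppose every ball of radius $r$ in $G$ has at most $(r+1)^p$ vertices, where $p\ge1$. There is a constant $C'$, depending only on $p$, $\varepsilon$ and an upper bound for $c$, such that for $n\ge C'$,*

$$\frac{\Psi(\log n)}{C'}\le\frac1{n^2}\sum_{u,v}\big(\mathbb E\,d_W(u,v)-\mathbb E\,d_S(u,v)\big)\le C'\,\Psi(\log n).$$

Paths, rings and lattices are covered. Some restriction on $G$ is needed for a lower bound, since on a star all distances are at most 2.

**Corollary.** *Fix a profile, and let the senses be independent and uniform.*

*(i) The ratio $\mathbb E\,d_S(u,v)/\mathbb E\,d_W(u,v)$ tends to 1 along every sequence of taxonomies and pairs for which $\mathbb E\,d_W(u,v)\to\infty$.*

*(ii) The difference $\mathbb E\,d_W(u,v)-\mathbb E\,d_S(u,v)$ is bounded uniformly in $n,G,u,v$ if and only if $\sum_kk^2m_k\log k<\infty$.*

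Indeed, $\Psi(L)/L\to0$ by dominated convergence, which gives (i). By monotone convergence, $\Psi(L)$ increases to $\sum_{k\ge3}k^2m_k\log k$, which gives (ii), with the path as the witness for necessity. The same argument applies if the profile is cut off at any size $k_n\to\infty$.

The criterion has the form of the Kesten–Stigum condition for branching processes [13]. Every power law $m_k\asymp k^{-q}$ with $q>3$ satisfies it. At the borderline $m_k\asymp k^{-3}(\log k)^{-q}$, the worst-case excess is bounded for $q>2$, is of order $\log\log n$ for $q=2$, and is of order $(\log n)^{2-q}$ for $1<q<2$.

It remains to connect these results with the quantities measured in [1]. There the characteristic length is the median over $u$ of $\langle d\rangle_u=n^{-1}\sum_vd(u,v)$. Write $\bar d$ for the mean of the $\langle d\rangle_u$. By clustering we mean the average over vertices of the fraction of pairs of neighbours that are adjacent, taken as 0 at vertices of degree less than 2.

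**Proposition 4.** *(i) Under the hypotheses of Theorem 2, both $W$ and $S$ satisfy $n^{-2}\sum_{u,v}\mathbb E|d(u,v)-\bar d|\le C$. Their expected characteristic lengths differ by at most $C(1+\Psi(\log n))$.*

*(ii) Let $G$ be a tree of maximum degree $d_{\max}$. Fix the profile, let the senses be independent and uniform, and put $\bar m=\sum_kkm_k$. As $n\to\infty$, the expected clustering of $W$ is at least $\frac1{20}e^{-\bar m}\sum_{k\ge3}km_k-o(1)$. That of $S$ is at most $3(c\,d_{\max}+c^2+c^3)/n$.*

The first assertion in (i) is related to Flaxman's expansion of linear-size sets in perturbed graphs [14]. It implies that $\langle d\rangle_u$ varies on average by a bounded amount, however deep the taxonomy is. This is a counterpart of the weakened dependence on depth seen in [1].

The proofs show why the redundancy of a clique costs so little. A link of a word is wasted on a route from $u$ to $v$ only when a third sense of the same word is at least as close to one of the two ends. For a word with $k$ senses, this becomes likely only after the ball around that end covers about $1/k$ of the lexicon. Balls grow geometrically, so this affects about $\log k$ steps of the route, however long the route is.

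These are theorems about a model, and we report no new measurements. The constants are not optimized and give no numerical prediction for Wordnet. Theorem 2 does not cover words whose senses are confined to a small neighbourhood of the taxonomy, unless they are placed in $G$ and kept in both graphs. We do not address the traffic hubs of [1]. Within these limits, the results suggest that the compactness of the lexicon says little about the particular organization of polysemy, since any spread profile that satisfies the criterion matches its control. Clustering is the measure that separates the two.

## Methods

Throughout, $C$ denotes constants that depend only on $\kappa$ and $\varepsilon$, except where further dependence is stated.

**Interpolation and proof of Theorem 1.** Regard the added links of $S$ as words with two senses. Let $\lambda_0$ and $\lambda_1$ be the intensity measures of the words of $S$ and of $W$. Let $\Gamma_\theta$ be $G$ together with a Poisson family $\omega_\theta$ of words with intensity $(1-\theta)\lambda_0+\theta\lambda_1$. Interpolations of this kind are familiar from diluted spin systems [15].

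We use the perturbation formula for finite Poisson processes [16,17]. For bounded $f$, the function $\mathbb Ef(\omega_\theta)$ is continuous on $[0,1]$, and on $(0,1)$

$$\frac d{d\theta}\mathbb Ef(\omega_\theta)=\int\mathbb E\big[f(\omega_\theta+\delta_w)-f(\omega_\theta)\big]\,(\lambda_1-\lambda_0)(dw).$$

Fix $u\ne v$. In $\Gamma_\theta$, write $D=d(u,v)$, $a(x)=d(u,x)$ and $b(x)=d(v,x)$, so that $a+b\ge D$ everywhere. On the event $D>\ell$, and for a further word $w=(x_1,\dots,x_k)$, call an ordered pair $(i,j)$ with $i\ne j$ *useful* if

$$a(x_i)+1+b(x_j)\le\ell .$$

Let $J$ be the number of useful pairs.

A shortest path uses at most one edge of a clique. So adding $w$ brings the distance down to at most $\ell$ exactly when $J\ge1$. The pairs $(i,j)$ and $(j,i)$ cannot both be useful, since summing the two inequalities would contradict $a+b>\ell$. Hence exactly $J$ of the $\binom k2$ links of $w$ would achieve this on their own. Since $J-\mathbf 1\{J\ge1\}=(J-1)_+$, the perturbation formula gives

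$$\frac d{d\theta}\mathbb P(D>\ell)=n\sum_km_k\,\mathbb E\Big[\mathbf 1\{D>\ell\}\int(J-1)_+\,d\pi_k\Big]\ge0. \tag{1}$$

This proves Theorem 1. ∎

**The redundant links.** From now on the senses are spread. By averaging, the bounds on the conditional law of a sense also hold given any subset of the other senses.

Let $J_a$ count the useful pairs $(i,j)$ for which some $h\notin\{i,j\}$ has $a(x_h)\le a(x_i)$. Define $J_b$ in the same way, with $b(x_h)\le b(x_j)$. We claim that

$$\tfrac12J_a\le(J-1)_+\le J_a+J_b .$$

If $(i,j)$ is counted by $J_a$, then $(h,j)$ is also useful. So $J\ge2$ and $J-1\ge J/2\ge J_a/2$, which is the first inequality.

For the second, suppose $J\ge1$. Let $i^*$ minimize $a(x_i)$ and let $j^*$ minimize $b(x_j)$. Take a useful pair $(i,j)$ with $i\ne i^*$. Then $a(x_{i^*})+b(x_j)<D$, so $i^*\ne j$, and the pair is counted by $J_a$ with $h=i^*$. Likewise, a useful pair with $j\ne j^*$ is counted by $J_b$. Only $(i^*,j^*)$ can remain uncounted.

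Let $B_s(u)$ be the ball of radius $s$ in $\Gamma_\theta$, with $B_{-1}(u)=\emptyset$. Put

$$\alpha_s=\mu(B_s(u)),\qquad\Delta\alpha_s=\alpha_s-\alpha_{s-1},\qquad\beta_t=\mu(B_t(v)),$$

and define

$$Q_k(u,v)=\mathbb E\sum_{s,t\ge0}n\,\Delta\alpha_s\,\beta_t\,\min(1,k\alpha_s)\,\mathbf 1\{D\ge s+t+2\}.$$

Given $\Gamma_\theta$, the $\pi_k$-probability that $a(x_i)=s$ and $b(x_j)\le t$ is at most $\kappa^{-2}\Delta\alpha_s\beta_t$. Given $x_i$ and $x_j$, a third sense lies in $B_s(u)$ with probability at most $\kappa^{-1}\min(1,k\alpha_s)$. Take $t=\ell-1-s$ and sum (1) over $\ell$. This gives

$$\frac d{d\theta}\mathbb ED\le\kappa^{-3}\sum_{k\ge3}k^2m_k\big(Q_k(u,v)+Q_k(v,u)\big). \tag{2}$$

For independent uniform senses, the first probability equals $\Delta\alpha_s\beta_t$. The second equals $1-(1-\alpha_s)^{k-2}$, which is at least $\frac14\min(1,k\alpha_s)$ for $k\ge3$. Since $k(k-1)\ge\frac23k^2$, in that case we also have

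$$\frac d{d\theta}\mathbb ED\ge\frac1{12}\sum_{k\ge3}k^2m_k\,Q_k(u,v). \tag{3}$$

**Growth of balls.** All estimates below are uniform in $\theta$. Fix a set $F\subset V$ with $\mu(F)\le1/4$. Let $\Gamma^F$ consist of all of $G$ and those words of $\Gamma_\theta$ that avoid $F$. Let $B'_t$ be the ball of radius $t$ around a fixed root in $\Gamma^F$, and put $\beta'_t=\mu(B'_t)$.

**Lemma 5.** *On an enlarged probability space there is a Poisson process of points $(\tau,z)\in(0,\infty)\times V$, with intensity $\varepsilon n\,d\tau\,\mu(dz)$, that has the following property. Let $Z(\xi)$ be the set of second coordinates of the points with $\tau\le\xi$. Then*

$$Z\big(\min(\beta'_t,\tfrac14)\big)\subset B'_{t+1}\cup F\qquad\text{whenever }B'_t\cap F=\emptyset .$$

*Proof.* Explore $\Gamma^F$ breadth first, visiting $y_1,y_2,\dots$ in turn. At step $i$, reveal the words that contain $y_i$ and no earlier vertex. Put

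$$M_i=\mu\{y_1,\dots,y_i\},\qquad I_i=(M_{i-1},M_i],\qquad F_i=F\cup\{y_1,\dots,y_{i-1}\}.$$

Before step $i$, the vertex $y_i$ is determined, and the words avoiding $F_i$ still form a Poisson process with their original intensity.

Suppose that $M_{i-1}<1/4$ and $y_i\notin F$. Then $\mu(F_i)\le1/2$. For $z\notin F_i$, consider the words that avoid $F_i$ and have first sense $y_i$ and second sense $z$. Under $\lambda_1$ their intensity is at least

$$n\sum_km_k\,\kappa^2\mu(y_i)\mu(z)(\kappa/2)^{k-2}\ge\varepsilon n\,\mu(y_i)\mu(z).$$

The same bound holds under $\lambda_0$, through the links made from first and second senses. Thin these words to intensity exactly $\varepsilon n\mu(y_i)\mu(z)$. For each retained word, place a point $(\tau,z)$ with $\tau$ uniform in $I_i$.

In all other cases, fill $I_i\times\{z\}$ with independent Poisson points of the required intensity. Do the same beyond $\tau=1$. Given the past, the points over each $I_i$ are Poisson with the required intensity. Conditioning successively in the Laplace functional shows that the whole process is Poisson.

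The intervals of the vertices of $B'_t$ fill $(0,\beta'_t]$. If $B'_t\cap F=\emptyset$, then a point with $\tau\le\min(\beta'_t,1/4)$ either comes from a word containing some $y_i\in B'_t$, or has $z\in F_i\subset F\cup B'_t$. In both cases $z\in B'_{t+1}\cup F$. ∎

**Lemma 6.** *Put $R=\lceil8/(\varepsilon\kappa)\rceil$. For $0<\xi\le1/8$, let $N_\xi$ be the number of $t$ with $\xi<\beta'_t\le2\xi$ and $B'_t\cap F=\emptyset$. Then*

$$\mathbb P(N_\xi>4R+1)\le e^{-\varepsilon n\xi/16},\qquad\mathbb EN_\xi^2\le C .$$

*Proof.* We may assume $n>R$, since $N_\xi\le n$. As in [9], we divide the taxonomy into cells. Choose a maximal set of centres at mutual $G$-distance greater than $2R$, and assign each vertex to a nearest centre. Each cell contains the $G$-ball of radius $R$ around its centre, so it has mass at least $\kappa R/n$. Any two vertices of a cell are within $G$-distance $4R$.

Go through the points with $\tau\le\xi$. Mark a cell when a point falls in it and outside $F$. While the marked mass is at most $2\xi\le1/4$, each point marks a new cell with probability at least $1/2$. The probability that the final marked mass is at most $2\xi$ is therefore at most

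$$\mathbb P\Big(\mathrm{Poisson}(\varepsilon n\xi/2)\le\frac{2n\xi}{\kappa R}\Big)\le e^{-\varepsilon n\xi/16}.$$

Here we used $2n\xi/(\kappa R)\le\varepsilon n\xi/4$ and Chernoff's bound.

Suppose the marked mass exceeds $2\xi$, and let $t$ be the first time counted by $N_\xi$. By Lemma 5, all marked cells lie in $B'_{t+1+4R}$. Hence $N_\xi\le4R+1$.

Since $G$ is connected, the ball gains a vertex at every step until it equals $V$. So $N_\xi\le1+n\xi/\kappa$ always, and

$$\mathbb EN_\xi^2\le(4R+1)^2+(1+n\xi/\kappa)^2e^{-\varepsilon n\xi/16}\le C.\qquad∎$$

**Meeting of two balls.** Let $\mathcal F_s$ be the information given by the words that meet $B_{s-1}(u)$. It determines the balls around $u$ up to radius $s$. Given $\mathcal F_s$, the words avoiding $B_{s-1}(u)$ are Poisson with their original intensity.

**Lemma 7.** *On the event that $\alpha_{s-1}\le1/4$ and $\Delta\alpha_s>0$,*

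$$\mathbb E\Big[\sum_{t:\,\beta_t\le1/4}n\,\Delta\alpha_s\,\beta_t\,\mathbf 1\{D\ge s+t+2\}\;\Big|\;\mathcal F_s\Big]\le C\,\mathbf 1\{D>s\}, \tag{4}$$

$$\mathbb E\Big[\sum_tn\beta_t\,\mathbf 1\{D\ge s+t+2\}\;\Big|\;\mathcal F_s\Big]\le\frac C{(\Delta\alpha_s)^2}. \tag{5}$$

*Proof.* Condition on $\mathcal F_s$, and apply Lemmas 5 and 6 with root $v$ and $F=B_{s-1}(u)$. Let $X$ be the least $\xi$ for which $Z(\xi)$ meets the sphere $B_s(u)\setminus F$. Then $X$ is exponential with rate $\varepsilon n\Delta\alpha_s$.

If $D\ge s+t+2$, then $B_{t+1}(v)$ is disjoint from $B_s(u)$. Every word meeting $F$ lies inside $B_s(u)$. Hence $B'_t=B_t(v)$, and this ball misses $F$. Lemma 5 then gives

$$\min(\beta_t,1/4)<X .$$

For (4), put $\xi_j=2^{-j}$ and $\zeta_j=n\Delta\alpha_s\xi_j$ for $j\ge3$. The times with $\xi_j<\beta_t\le2\xi_j$ contribute at most $2\zeta_jN_{\xi_j}\mathbf 1\{X>\xi_j\}$. By Cauchy–Schwarz and Lemma 6, this has expectation at most $C\zeta_je^{-\varepsilon\zeta_j/2}$. The $\zeta_j$ form a geometric sequence of ratio $1/2$, so these bounds sum to at most $C$. The sum in (4) vanishes on the $\mathcal F_s$-measurable event $D\le s$.

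For (5), every contributing $t$ satisfies $\kappa(t+1)\le n\beta_t<4nX$. The sum is thus at most $16(nX)^2/\kappa$, and $\mathbb E(nX)^2=2/(\varepsilon\Delta\alpha_s)^2$. ∎

**Proof of Theorem 2.** The case $u=v$ is trivial, so let $u\ne v$. Put $\eta=1/(8(4R+3))$. Let $\sigma_u$ be the first $s$ with $\alpha_s>1/4$ or $\Delta\alpha_s\ge\eta$, and define $\sigma_v$ in the same way from $v$. Note that $\alpha_s\le1/4$ for all $s<\sigma_u$.

If $\Delta\alpha_{\sigma_u}<\eta$, the mass crosses the interval $(1/8,1/4]$ in steps smaller than $\eta$. It then spends more than $4R+1$ steps there. By Lemma 6 with $F=\emptyset$, this has probability at most $e^{-\varepsilon n/128}$. On the complementary event, apply (5) at the stopping time $\sigma_u$. The sum in (5) never exceeds $n^2$, so

$$\mathbb E\sum_tn\beta_t\,\mathbf 1\{D\ge\sigma_u+t+2\}\le\frac C{\eta^2}+n^2e^{-\varepsilon n/128}\le C. \tag{6}$$

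We cover the terms of $Q_k(u,v)$ by three groups.

*Terms with $s\ge\sigma_u$.* Since $\sum_s\Delta\alpha_s\le1$, their total is bounded by (6).

*Terms with $t\ge\sigma_v$.* Use $\beta_t\le1$ and sum over $s$ first. Their total is at most

$$\mathbb E\sum_{\sigma_v\le t\le D-2}n\,\alpha_{D-t-2}=\mathbb E\sum_sn\alpha_s\,\mathbf 1\{D\ge\sigma_v+s+2\}.$$

This is (6) with $u$ and $v$ exchanged.

*The remaining terms.* These have $\alpha_s\le1/4$ and $\beta_t\le1/4$. By (4), their total is at most

$$C\,\mathbb E\sum_s\min(1,k\alpha_s)\,\mathbf 1\{\alpha_s\le1/4,\ D>s\}.$$

This is at most $C\,\mathbb ED$. By Lemma 6 with root $u$ and $F=\emptyset$, it is also at most $C\sum_{j\ge3}\min(1,2k\xi_j)\le C\log k$.

Since $\mathbb ED\ge1$ and $\log k\ge1$ for $k\ge3$, the first two groups can be absorbed into the constant. By (1), $\mathbb ED\le L$ for every $\theta$. Hence

$$Q_k(u,v)\le C\min(\log k,L).$$

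The same holds for $Q_k(v,u)$. Integrating (2) over $\theta$ gives the upper bound on the excess. The lower bound follows from Theorem 1.

Finally, $\sigma_u\le\sum_{j\ge3}N_{\xi_j}$, and only $j$ with $2\xi_j\ge\kappa/n$ contribute. So $\mathbb E\sigma_u\le C\log n$. Since $n\beta_t\ge\kappa$, inequality (6) also gives

$$\mathbb E(D-\sigma_u)_+\le C. \tag{7}$$

Therefore $L\le C\log n$. ∎

**Proof of Theorem 3.** The upper bound follows from Theorem 2, since $\Psi(C\log n)\le C\Psi(\log n)$ for $C\ge1$. For the lower bound, take $u$ and $v$ independent and uniform. Here $\mu$ is uniform and $\kappa=1$. Constants may now also depend on $p$ and on an upper bound $\bar c$ for $c$. By (3), it suffices to show that for $k\ge3$ the average of $Q_k(u,v)$ is at least $\min(\log k,\log n)/C$.

For every $\theta$ and all $x,y$, the expected number of ordered pairs of distinct positions, within a word, that hold $x$ and $y$ is $c/n$. Explore any $\Gamma^F$ up to radius $s$, and suppose the sphere reached has mass $\Delta$. Then we have the following bound.

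(∗) The conditional probability that an unrevealed word joins this sphere to a given set $Y$ is at most $c\,\Delta\,|Y|$.

The same count, with the bound $2^p$ on the degrees of $G$, shows that the next sphere has conditional expected mass at most $A\Delta$, where $A=2^p+\bar c$. In particular, $\mathbb E|B_t(v)|\le A^{t+1}$.

*Claim.* There is a constant $\gamma\in(0,1/4]$ such that the following holds for large $n$. Condition on $v$ and on the words meeting $F=B_{t-1}(v)$. Suppose that $T=B_t(v)$ has $|T|\le\sqrt n$, and put $\xi=\gamma/|T|$. Then, with conditional probability at least $1/2$, we have $D\ge t+2$ and $\alpha_{D-t-2}\ge\xi$.

To prove this, note that $\xi\ge1/n$ and $\mu(F)\le1/4$ for large $n$. Explore $\Gamma^F$ from $u$. Let $\alpha'_s$ be the masses of its balls, and let $\rho$ be the distance from $u$ to $T$. Words meeting $F$ lie inside $T$. So $\rho$ is the same in $\Gamma^F$ as in $\Gamma_\theta$, and $\alpha'_s=\alpha_s$ for $s\le\rho$. If $\rho\ge1$, then $D=\rho+t$. We must therefore bound the probability of *failure*, the event that $\rho<2$ or $\alpha'_{\rho-2}<\xi$.

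By Lemma 6 and Markov's inequality, there is a constant $K$, independent of $\gamma$, such that with probability at least $9/10$,

$$N_{\xi2^{-i}}\le Ki^2\qquad\text{for all }i\ge1 .$$

Suppose that this holds and that failure occurs. For $s\le\rho-2$, the balls of radii $s,\dots,\rho-2$ miss $F$ and have masses in $[\alpha'_s,\xi)$. Hence

$$\rho-1-s\le\psi(\alpha'_s),\qquad\text{where }\psi(y)=K\big(1+\log_2(\xi/y)\big)^3 .$$

Consider a shortest path from $u$ to $T$. There are three cases.

1. *All its edges belong to $G$.* Then $u$ is within $G$-distance $1+\psi(1/n)$ of $T$. This has probability at most $|T|(2+\psi(1/n))^p/n=o(1)$.

2. *Its last edge outside $G$ leaves the sphere of radius $s\le\rho-2$.* Then $\alpha'_s<\xi$, and this edge ends within $G$-distance $\psi(\alpha'_s)$ of $T$. Apply (∗) for each $s$. Since $\psi$ is decreasing, the probability is at most
$$c|T|\,\mathbb E\sum_{s:\,\alpha'_s<\xi}\Delta\alpha'_s\,(1+\psi(\alpha'_s))^p\le c|T|\int_0^\xi(1+\psi(y))^p\,dy\le C\gamma .$$

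3. *Its final edge is outside $G$.* That edge joins the sphere of radius $s=\rho-1$ to $T$, and $\alpha'_{s-1}<\xi$. By (∗), the probability is at most
$$c|T|\,\mathbb E\sum_s\Delta\alpha'_s\,\mathbf 1\{\alpha'_{s-1}<\xi\}\le c|T|\Big(\frac1n+A\,\mathbb E\sum_s\Delta\alpha'_s\,\mathbf 1\{\alpha'_s<\xi\}\Big)\le c(1+A)\gamma .$$

Failure thus has probability at most $1/10+C\gamma+o(1)$. Taking $\gamma$ small proves the claim.

On the event in the claim, the terms of $Q_k$ with this value of $t$ sum to at least

$$|T|\int_0^\xi\min(1,ky)\,dy\ge\frac\gamma2\min\Big(1,\frac{k\gamma}{|T|}\Big).$$

By Markov's inequality, $|T|\le2A^{t+1}$ with probability at least $1/2$. So every $t\ge0$ with $A^t\le\min(k,\sqrt n/(2A))$ contributes at least $\gamma^2/(16A)$ to the average of $Q_k$. For large $n$ there are at least $\min(\log k,\log n)/(3\log A)$ such values of $t$. Integrating (3) over $\theta$ completes the proof. ∎

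**Proof of Proposition 4.** (i) Work in any $\Gamma_\theta$. For each $u$,

$$\frac1n\sum_v(\sigma_u-d(u,v))_+=\sum_{s<\sigma_u}\frac{|B_s(u)|}n\le\frac1\kappa\sum_{j\ge3}2\xi_jN_{\xi_j}.$$

By Lemma 6, this has bounded expectation. Together with (7), it gives $n^{-1}\sum_v\mathbb E|d(u,v)-\sigma_u|\le C$.

Since $d$ is symmetric, it follows that $n^{-2}\sum_{u,v}\mathbb E|\sigma_u-\sigma_v|\le C$. Thus $d(u,v)$ is within $C$ of $n^{-1}\sum_x\sigma_x$, in expectation and on average over pairs. The same is then true of $\bar d$, which proves the first assertion.

By convexity, $n^{-1}\sum_u\mathbb E|\langle d\rangle_u-\bar d|\le C$. A median differs from the mean by at most the mean absolute deviation. So the expected characteristic length is within $C$ of $\mathbb E\bar d$. The second assertion now follows by averaging Theorem 2 over pairs.

(ii) At least half the vertices of a tree have degree at most 3. Fix such a vertex $x$ and an integer $k\ge3$. With probability at least $e^{-\bar m}km_k-o(1)$, exactly one word contains $x$, and that word has $k$ distinct senses. The clustering at $x$ is then at least

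$$\binom{k-1}2\Big/\binom{k+2}2\ge\frac1{10}.$$

These events are disjoint for different $k$. Summing over any finite set of values of $k$, and then enlarging the set, gives the bound for $W$.

In $S$, pairs are linked independently, each with probability at most $c/n$. The expected numbers of triangles with two, one and no tree edges are at most $c\,d_{\max}$, $c^2$ and $c^3$, respectively. Only vertices that lie in a triangle have nonzero clustering, which gives the bound for $S$. ∎
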